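\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[pdfencoding=auto,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\dl}{dl}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\numberwithin{equation}{section}

\begin{document}

\title[Products of an abelian and a nilpotent group]{Abelian maps, Hopf-Galois structures, and products of an abelian and a nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

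\begin{abstract}
Let $\Gamma=AB$ be a finite group, with $A$ abelian and $B$ nilpotent of class $c$. We show that if $B$ has odd order then the derived length of $\Gamma$ is $O(c\log c)$. This extends It\^o's theorem from class $1$ to every class, and shows that the recent examples of unbounded derived length due to Li, Nasybullov, and Gong have no analogue at any odd prime. As an application we bound the derived length of the type of a Hopf-Galois structure on a nilpotent extension of odd degree, provided the Galois group acts on one member of the opposite pair through an abelian map. We also show that in characteristic different from $2$, a Lie algebra of any dimension which is the sum of an abelian and a nilpotent subalgebra is solvable.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite Galois extension with group $G$. By the theory of Greither and Pareigis \cite{GP}, each Hopf-Galois structure on $L/K$ comes from a group $N$ on which $G$ acts, called its type. A basic problem is to decide what $G$ can tell us about $N$. In \cite{Koch} Koch builds an opposite pair of structures from any \emph{abelian map} on $G$, that is, an endomorphism with abelian image, and asks about their type. A feature of his construction is that the action of $G$ on one member of the pair is itself given by a homomorphism with abelian image. Here we consider all opposite pairs with this feature: those in which one of the two Hopf algebras becomes a group algebra over an abelian subextension of $L/K$.

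For any Hopf-Galois structure, $N$ is metabelian if $G$ is abelian, and $N$ is solvable if $G$ is nilpotent \cite{Byott,TQ}. These facts come from two theorems on factorized groups. It\^o \cite{Ito} proved in 1955 that a product of two abelian groups is metabelian, and Wielandt \cite{Wielandt} and Kegel \cite{Kegel} proved that a finite product of two nilpotent groups is solvable. It has been a problem ever since to bound the derived length of such a product by the classes of the factors. The sum of the classes is a bound when the factors have coprime orders \cite{HH}, and in general modulo the Frattini subgroup \cite{Gross,Pennington}, so the difficulty lies with $p$-groups. For these, Cossey and Stonehewer \cite{CS} showed that the sum can be exceeded, and the available bounds involve the orders of the commutator subgroups of the factors (see \cite{Morigi}). The problem is recorded by Kazarin in \cite[Problem 14.43]{Kourovka} and by Caprace and De Medts in \cite[Conjecture 6.4]{CDM}.

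Very recently Li, Nasybullov, and Gong \cite{LNG} found finite $2$-groups of unbounded derived length, each the product of an abelian group and a group of class $2$. This suggests that It\^o's theorem is an accident of class $1$. We will show that, on the contrary, it extends to every class once the prime $2$ is set aside.

\begin{thm}
Let $\Gamma=AB$ be a finite group, where $A$ is abelian and $B$ is nilpotent of class $c\ge1$ and of odd order. Then the derived length of $\Gamma$ is at most
\[f(c)=c\,\big(21+8\log_2(c+1)\big).\]
\end{thm}

To our knowledge no bound of this kind was known, even for $c=2$ and a single odd prime. Our full result, theorem \ref{main}, applies to infinite solvable groups as well and puts no condition on the order of $B$. It says that after removing a normal subgroup of bounded derived length, $B$ becomes a $2$-group of bounded exponent, as it is in \cite{LNG}.

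For the Hopf-Galois structures described above, with $G$ nilpotent, it follows that the derived length of the type is bounded in terms of the class of $G$ and the number of quadratic subextensions of $L/K$. The second parameter cannot be omitted. We also obtain the corresponding statements for skew braces and for Lie algebras. Two things are left open: our bound exceeds a linear one by a logarithmic factor, and we do not treat products in which both factors are nonabelian.

It\^o's proof is a commutator identity, and we do not generalize that identity. Instead we commute $\Gamma$ repeatedly with a central subgroup of $B$, and show that the resulting subgroup eventually has class at most $2$. The number of repetitions needed grows only linearly with the derived length $d$ of the normal closure of that central subgroup. This leads to an upper bound for $2^d$ which is polynomial in $c$ and $d$, and hence to a bound for $d$. Playing derived length against nilpotency class in this way is a familiar device in the study of automorphisms of $p$-groups: see \cite{Khukhro}.

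We begin with some background, then state theorem \ref{main} and derive its consequences for Hopf-Galois structures. Propositions \ref{action} and \ref{central} are the two main steps of the proof, which is completed in section \ref{proof}. The last section deals with Lie algebras.

Throughout, $c$ is a positive integer and $f(c)$ is as above. For a group $H$ we write $Z(H)$ for its center, $\dl(H)$ for its derived length, and $\gamma_i(H)$ for the terms of its lower central series. The Galois group $G$ is finite; other groups are finite only when we say so.

\section{Background}

\subsection{Hopf-Galois structures and opposite pairs}
Let $\lambda:G\to\Perm(G)$ be the left regular representation. Hopf-Galois structures on $L/K$ correspond bijectively to regular subgroups $N\le\Perm(G)$ which are \emph{$G$-stable}, meaning normalized by $\lambda(G)$ \cite{GP}. Conjugation by $\lambda(G)$ defines a homomorphism
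\[\alpha_N:G\to\Aut(N),\]
and the Hopf algebra attached to $N$ is $L[N]^G$. It becomes a group algebra over the fixed field of $\ker\alpha_N$. Extending the terminology of \cite{Koch}, we call any homomorphism with abelian image an \emph{abelian map}.

The centralizer $N'$ of $N$ in $\Perm(G)$ is again regular and $G$-stable. It is isomorphic to $N$, and its own centralizer is $N$. We call $N,N'$ an \emph{opposite pair}. To avoid a clash of notation, the commutator subgroup of a group $H$ will always be written $[H,H]$.

\subsection{Skew braces}
A \emph{skew brace} \cite{GV} is a set $\B$ with two group operations $\cdot$ and $\circ$ such that, for each $x\in\B$, the map
\[\lambda_x:y\mapsto x^{-1}\cdot(x\circ y)\]
is an automorphism of $(\B,\cdot)$; here $x^{-1}$ is the inverse under $\cdot$. If $\B$ is finite and $G=(\B,\circ)$, then the left translations of $(\B,\cdot)$ form a regular, $G$-stable subgroup $N$ of $\Perm(G)$. The stabilizer of the identity in $N\lambda(G)$ consists of the maps $\lambda_x$. See \cite{SV} for this correspondence.

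\subsection{Commutators and factorized groups}\label{setup}
We write $\cj{x}{y}=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, so that
\[[x,yz]=[x,y]\cdot\cj{y}{[x,z]},\qquad [xy,z]=\cj{x}{[y,z]}\cdot[x,z].\]
For subgroups $X,Y$ we let $[X,{}_0Y]=X$ and $[X,{}_{n+1}Y]=[[X,{}_nY],Y]$. A nilpotent group of class at most $n$ has derived length at most $1+\log_2n$.

In this subsection, and from section \ref{abelian} through theorem \ref{closure}, we assume that
\begin{itemize}
\item $\Gamma=AB$, where $A$ is abelian and $B$ is nilpotent of class at most $c$;
\item $Z$ is a subgroup of $\{z^2:z\in Z(B)\}$.
\end{itemize}
These assumptions pass to quotients of $\Gamma$. They also pass to any subgroup $\Delta$ containing $B$, since $\Delta=(\Delta\cap A)B$. We will use both facts freely.

Let $W$ be the normal closure of $Z$ in $\Gamma$, and let
\[D_j=[\Gamma,{}_jZ],\quad j\ge0.\]
The $D_j$ form a descending chain of subgroups, each normalized by $B$, and $D_1\le W$. Note that a normal subgroup of $\Gamma$ which is centralized by $Z$ is centralized by $W$.

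\begin{lemma}\label{two}
Let $V\le\Gamma$ be normalized by $D_jB$. If $[D_j,D_j]\le VB$, then $\gamma_3(D_{j+1})\le V$.
\end{lemma}

\begin{proof}
In $D_jBV/V$ the image of $[D_j,D_j]$ is normal and lies in the image of $B$. Its centralizer is therefore a normal subgroup containing the image of $Z$, hence that of $D_{j+1}=[D_j,Z]$.
\end{proof}

\section{Abelian Maps and Factorized Groups}\label{results}

The following theorem will be proved in section \ref{proof}.

\begin{theorem}\label{main}
Let $\Gamma=AB$ be a solvable group, where $A$ is abelian and $B$ is nilpotent of class at most $c$. Then $\Gamma$ has a normal subgroup $S$ with $\dl(S)\le f(c)-1$ such that the exponent of $BS/S$ divides a power of $2$ depending only on $c$. In particular, if $B$ has no subgroup of index $2$, then $\dl(\Gamma)\le f(c)$.
\end{theorem}

For finite groups solvability is automatic by the theorem of Kegel and Wielandt.

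\begin{corollary}\label{finite}
Let $\Gamma=AB$ be finite, where $A$ is abelian and $B$ is nilpotent of class at most $c$. If $|B|$ is odd, then $\dl(\Gamma)\le f(c)$. In general, $\dl(\Gamma)$ is bounded in terms of $c$ and the number of subgroups of index $2$ in $B$.
\end{corollary}

\begin{proof}
Only the last statement needs an argument. With $S$ as in theorem \ref{main}, the $2$-group $BS/S$ has bounded class, exponent, and number of generators, hence bounded order. Thus the abelian subgroup $AS/S$ has bounded index in $\Gamma/S$, and so does its core.
\end{proof}

Opposite pairs give rise to factorized groups in the following well-known way.

\begin{proposition}\label{factor}
Let $N\le\Perm(G)$ be regular and $G$-stable, let $\Gamma=N\lambda(G)$, and let $A$ be the stabilizer of $1_G$ in $\Gamma$. Then $\Gamma=A\lambda(G)$ and $A\cong\alpha_{N'}(G)$.
\end{proposition}

\begin{proof}
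Since $\lambda(G)$ and $N$ are regular we have $\Gamma=A\lambda(G)=AN$ and $A\cap N=1$. The group $\Gamma$ acts on $N'$ by conjugation with kernel $N$, so $A\cong\Gamma/N\cong\alpha_{N'}(G)$.
\end{proof}

\begin{corollary}\label{hgs}
Suppose $G$ is nilpotent of class at most $c$. Let $N\le\Perm(G)$ be regular and $G$-stable, and suppose $\alpha_N$ or $\alpha_{N'}$ is an abelian map. If $[L:K]$ is odd, then $\dl(N)\le f(c)$. In general, $\dl(N)$ is bounded in terms of $c$ and the number of quadratic extensions of $K$ contained in $L$.
\end{corollary}

\begin{proof}
As $N\cong N'$ we may assume $\alpha_{N'}$ is abelian. Now apply corollary \ref{finite} to the factorization in proposition \ref{factor}.
\end{proof}

In the language of skew braces this reads as follows.

\begin{corollary}
Let $\B$ be a skew brace of odd order such that $(\B,\circ)$ is nilpotent of class at most $c$. If $x\mapsto\lambda_x$ is an abelian map, then $\dl(\B,\cdot)\le f(c)$.
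\end{corollary}

\begin{example}
Let $\psi:G\to G$ be an abelian map. One member of the opposite pair constructed in \cite{Koch} is $N'_\psi=\{\eta'_g:g\in G\}$, where $\eta'_g$ sends $h$ to $h\psi(h^{-1})g\psi(h)$. For $k\in G$ we have
\[\lambda(k)\eta'_g\lambda(k^{-1})=\eta'_{\psi(k)g\psi(k^{-1})},\]
so $G$ acts on $N'_\psi$ through an abelian map. These are the simplest structures to which corollary \ref{hgs} applies: their type is a section of $G\times\psi(G)$, so its class is at most $c$.
\end{example}

\begin{example}\label{exact}
Let $N=AB$ be finite with $A\cap B=1$. Then $G=A\times B$ acts regularly on $N$ by $(a,b)\cdot x=axb^{-1}$. This identifies the left translations of $N$ with a regular, $G$-stable subgroup of $\Perm(G)$, on which $(a,b)$ acts as conjugation by $a$. If $A$ is abelian, then so is $\alpha_N$.

By \cite[Th. 1]{LNG} there are such groups $N$ of arbitrarily large derived length in which $A$ is an abelian $2$-group and $B$ is a $2$-group of class $2$. Thus the second parameter in corollaries \ref{finite} and \ref{hgs} is needed, already for $c=2$.
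\end{example}

\section{Abelian Normal Subgroups}\label{abelian}

We return to the setting of section \ref{setup}. In this section $V$ is an abelian normal subgroup of $\Gamma$, written additively and viewed as a module over $R=\mathbb{Z}[\Gamma]$. Let $I$ and $J$ be the augmentation ideals of $\mathbb{Z}[Z]$ and $\mathbb{Z}[B]$ respectively, and let $V_0=V\cap B$. Then $I$ is central in $\mathbb{Z}[B]$, and
\[IV_0=0,\qquad J^cV_0=0.\]
For a submodule $Y$ of $V$ we have $[Y,W]=RIY$.

\begin{lemma}\label{move}
Let $r\in R$ and $z\in Z(B)$. There is a $\beta\in J$ such that
\[r(z-1)v\equiv\beta v\pmod{V_0}\quad\text{for all }v\in V.\]
Consequently, for $e\in I$ the endomorphism $er(z-1)$ of $V$ commutes with $Z(B)$.
\end{lemma}

\begin{proof}
Since $\Gamma=BA$ and $V_0$ is invariant under $B$, we may assume $r=a\in A$. Write $az=ba_1$ with $b\in B$ and $a_1\in A$. Given $v\in V$, write $v=t\theta$ with $t\in A$ and $\theta\in B$. Then $[v,z]=[t,z]$, and as $A$ is abelian,
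\[\cj{a}{[v,z]}=t(az)t^{-1}(az)^{-1}=[t,b]=[v\theta^{-1},b]=\cj{v}{[\theta^{-1},b]}\cdot[v,b].\]
Both $\cj{a}{[v,z]}$ and $[v,b]$ lie in $V$, so $[\theta^{-1},b]\in V\cap B$. In additive notation this says $a(1-z)v\equiv(1-b)v \pmod{V_0}$, and we take $\beta=b-1$. For the last statement, $eV_0=0$ gives $er(z-1)=e\beta$ on $V$.
\end{proof}

Our first use of this is to pass from $Z$ to its normal closure.

\begin{lemma}\label{nil}
If $I^kV=0$, then $[V,{}_nW]=0$ for $n=k(c+1)+1$.
\end{lemma}

\begin{proof}
Define normal subgroups $C_i$ of $\Gamma$ by letting $C_0=1$ and letting $C_{i+1}/C_i$ be the centralizer of $WC_i/C_i$ in $\Gamma/C_i$. We claim that if $Y\le V$ is invariant under $B$ and $I^kY=0$, then $J^{kc}Y\le C_k$.

This is clear for $k=0$. Let $k\ge1$, and let $v=t\theta\in I^{k-1}Y$, with $t\in A$ and $\theta\in B$. Both $v$ and $\theta$ centralize $Z$, hence so does $t$. Every conjugate of $Z$ has the form $\cj{a}{Z}$ with $a\in A$, so $t\in C_1$. Thus the image of $I^{k-1}Y$ in $\Gamma/C_1$ lies in the image of $B$, and is annihilated by $J^c$. In other words $I^{k-1}(J^cY)\le C_1$, and the claim follows by induction, applied in $\Gamma/C_1$.

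By the claim, the image of $V$ in $\Gamma/C_k$ is annihilated by $J^{kc}$. Lemma \ref{move} and induction on $i$ give
\[[V,{}_iW]\le J^iV+V_0.\]
Hence the image of $[V,{}_{kc}W]$ in $\Gamma/C_k$ is a normal subgroup lying in the image of $B$. It is centralized by $Z$, hence by $W$. So $[V,{}_{kc+1}W]\le C_k$, and $k$ further commutators with $W$ finish the proof.
\end{proof}

\begin{proposition}\label{action}
Suppose $\Gamma=MB$, where $M$ is normal in $\Gamma$ and $[M,M]\le VB$. Then $[V,{}_nD_1]=0$ for $n=3(c+1)(c+2)$.
\end{proposition}

\begin{proof}
Each element of $[M,M]$ acts on $V$ as some element of $B$ does. So $V_0$ is annihilated by the $c$-th power of the augmentation ideal of $[M,M]$. As $[M,M]$ is normal, the same is true of $RV_0$. Thus $RV_0$ has a series of submodules with $c$ factors, on each of which $M$ acts as an abelian group. The remaining factor $V/RV_0$ meets the image of $B$ in $\Gamma/RV_0$ trivially. Passing to quotients of $\Gamma$, it therefore suffices to prove that $[V,{}_{3c+6}D_1]=0$ in two cases: when $V_0=0$, and when $M$ acts on $V$ as an abelian group.

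Let $Y=RI^3V$. By lemma \ref{nil} we have $[V,{}_{3c+4}W]\le Y$, so it is enough to show that $[Y,{}_2D_1]=0$.

Suppose first that $V_0=0$. By lemma \ref{move}, for $g\in\Gamma$ and $e\in I$ the element $ge$ acts on $V$ as an element of $J$ does. It follows that $Y\le IV$, and that $zgev=gzev$ for all $z\in Z$ and $v\in V$. So the actions of $\Gamma$ and $Z$ on $Y$ commute, and $[Y,D_1]=0$.

Now suppose the subring $\OO$ of $\End(V)$ generated by $M$ is commutative. The group $B$ acts on $\OO$ by conjugation. Let $\OO_1$ be the additive subgroup generated by all $\cj{z}{\phi}-\phi$ with $\phi\in\OO$ and $z\in Z$; it is invariant under $B$. Fix $e,e'\in I$ and define
\[\tau:\OO\to\End(V),\qquad\tau(\phi)=e\phi e'.\]
Let $z\in Z(B)$. The last statement of lemma \ref{move} shows that $\tau(\cj{z}{\phi})=\tau(\phi)$ for $\phi\in\OO$, and that $e\phi(z-1)=0$ for $\phi\in\OO_1$. From the latter,
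\begin{equation}\label{twist}
\tau(\phi\cdot\cj{z}{\chi})=e\phi z\chi z^{-1}e'=\tau(\phi\chi)z^{-1},\qquad\phi\in\OO_1,\;\chi\in\OO.
\end{equation}
If both $\phi$ and $\chi$ lie in $\OO_1$, then commutativity lets us apply \eqref{twist} to each factor in turn:
\[\tau(\phi\chi)=\tau(\cj{z}{\phi}\cdot\cj{z}{\chi})=\tau(\chi\cdot\cj{z}{\phi})z^{-1}=\tau(\phi\chi)z^{-2}.\]
Every element of $Z$ is a square in $Z(B)$, so $\tau(\OO_1\OO_1)I=0$. Next, for $\phi\in\OO_1$, $\chi\in\OO$, and $z\in Z$, equation \eqref{twist} gives
\[\tau(\phi\chi)(z^{-1}-1)=\tau\big(\phi(\cj{z}{\chi}-\chi)\big)\in\tau(\OO_1\OO_1).\]
Hence $\tau(\OO_1\OO)I^2=0$. As $e,e'$ were arbitrary, $I\OO_1\OO I^3V=0$.

Since $\Gamma=MB$ we have $Y=\OO I^3V$. Thus $\OO_1Y$ is a submodule centralized by $Z$, hence by $D_1$. Finally, $D_1$ is generated by the elements $[m,z]$ with $m\in M$ and $z\in Z$, and
\[[m,z]-1=m\big(\cj{z}{(m^{-1})}-m^{-1}\big)\]
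acts as an element of $\OO_1\OO$. So $[Y,D_1]\le\OO_1Y$, and $[Y,{}_2D_1]=0$.
\end{proof}

\section{Central Extensions}

It\^o's argument shows that if $B$ is abelian then any two commutators $[b,a]$ commute. The following lemma is what we can save of this: for central elements of $B$, two such commutators commute at one point of the coset space $\Gamma/B$.

\begin{lemma}\label{point}
Let $s,t\in A$ and $\sigma,\sigma'\in Z(B)$, and let $v=[\sigma,s]$, $u=[\sigma',t]$. Then $[u^{-1},v^{-1}]$ fixes the coset $stB$.
\end{lemma}

\begin{proof}
Choose $s_1,t_1\in A$ with $\sigma'^{-1}s\in s_1B$ and $\sigma^{-1}t\in t_1B$. Then
\[ustB=\sigma't\sigma'^{-1}sB=\sigma'ts_1B.\]
Since $\sigma$ is central in $B$,
\[v\sigma'=\sigma\sigma'\cdot(\sigma'^{-1}s)\sigma^{-1}(\sigma'^{-1}s)^{-1}=\sigma\sigma's_1\sigma^{-1}s_1^{-1}.\]
Hence $vustB=\sigma\sigma's_1\sigma^{-1}tB=\sigma\sigma's_1t_1B$. By symmetry this coset is also $uvstB$.
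\end{proof}

In a group of class $3$ this small amount of information is enough.

\begin{proposition}\label{central}
Suppose $\Gamma=UB$, where $U$ and $C$ are normal subgroups of $\Gamma$ such that
\[\gamma_3(U)\le C\le Z(U),\qquad[U,U]\le CB.\]
Let $U_i=[U,{}_iZ]$. Then $[U_3,U_3]\le B$.
\end{proposition}

\begin{proof}
We may factor out the core of $B$, so that $B$ contains no nontrivial normal subgroup of $\Gamma$. Let $E=C(U\cap B)=U\cap CB$. This subgroup contains $[U,U]$ and is normalized by $B$, so it is normal in $\Gamma$. Both $C\cap B$ and $[E,E]=[U\cap B,U\cap B]$ are normal in $\Gamma$ and lie in $B$, hence are trivial. Therefore $E=C\times(U\cap B)$ is abelian. Let $\pi:E\to C$ be the projection.

We write $C$, $\overline U=U/[U,U]$, and $U/E$ additively, as $B$-modules, and we use the same letter for an element of $U$ and its images. As before, $I$ is the augmentation ideal of $\mathbb{Z}[Z]$. Since $U$ has class at most $3$,
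\[T(x,y,w)=[[x,y],w]\]
defines a map $T:\overline U\times\overline U\times\overline U\to C$ which is additive in each variable, is alternating in the first two, and satisfies the Jacobi identity. As $E$ is abelian, $T(x,y,w)$ depends only on the image of $w$ in $U/E$. Furthermore $Z(B)$ acts trivially on $E/C$, so for $\sigma\in Z(B)$ we have
\begin{equation}\label{equi}
T(\sigma x,\sigma y,w)=T(x,y,w),\qquad T(x,y,\sigma w)=T(\sigma x,\sigma y,\sigma w)=\sigma T(x,y,w).
\end{equation}

We first rewrite lemma \ref{point} in terms of $T$. For $x\in U$ choose $\theta_x\in B$ with $x\theta_x\in A$. If $s=x\theta_x$ and $t=w\theta_w$, then $st=ts$ gives
\begin{equation}\label{coset}
stB=x\cdot\cj{\theta_x}{w}\,B=w\cdot\cj{\theta_w}{x}\,B.
\end{equation}
So in $U/E$ we may define
\[x\ast w=\theta_xw-w=\theta_wx-x.\]
The two expressions show that $x\ast w$ is additive, and commutes with the action of $Z(B)$, in each variable separately.

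Fix $\sigma\in Z(B)$, $\sigma'\in Z$, and $w\in U$, and write $v_x=[\sigma,x]=[\sigma,s]$ and $u=[\sigma',w]=[\sigma',t]$. An element $k\in[U,U]$ fixes a coset $gB$, $g\in U$, precisely when $g^{-1}kg=k[k,g]$ lies in $B$, that is, when $\pi(k)+[k,g]=0$. By lemma \ref{point} and \eqref{coset},
\begin{equation}\label{basic}
\pi\big([u^{-1},v_x^{-1}]\big)+T(u,v_x,x+w+x\ast w)=0\quad\text{for all }x\in U.
\end{equation}

Next we eliminate $\pi$. For $x,y\in U$ we have $v_{xy}^{-1}=v_y^{-1}[v_y,x]v_x^{-1}$, and expanding the commutator gives
\[\pi\big([u^{-1},v_{xy}^{-1}]\big)=\pi\big([u^{-1},v_x^{-1}]\big)+\pi\big([u^{-1},v_y^{-1}]\big)+T(u,v_x,v_y)+T(v_y,x,u).\]
Subtract \eqref{basic} for $x$ and for $y$ from \eqref{basic} for $xy$. The result is
\[T(u,v_x,v_y+y)+T(v_y,x,u)+T(u,v_y,x)+Q(u,w)=0,\]
where $Q(u,w)=T(u,v_x,y\ast w)+T(u,v_y,x\ast w)$. By the Jacobi identity the two middle terms add up to $T(u,x,v_y)$. In $\overline U$ we have $v_x=(\sigma-1)x$ and $v_y=(\sigma-1)y$, so we arrive at
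\begin{equation}\label{polar}
T(u,\sigma x,\sigma y)-T(u,x,y)=-Q(u,w).
\end{equation}
We have proved this for $u=(\sigma'-1)w$. Both sides are additive in $u$, so it holds for $u=ew$ with any $e\in I$.

Let $z\in Z$. Replacing $(e,w)$ by $(ez^{-1},zw)$ leaves $u$ unchanged, while $Q(u,zw)=zQ(u,w)$ by \eqref{equi}. Hence the left side of \eqref{polar} is annihilated by $I$. Using \eqref{equi} to move $I$ into the third variable, we get
\begin{equation}\label{last}
T(u,\sigma x,\sigma y)=T(u,x,y),\qquad u,y\in I\overline U,\;x\in\overline U,\;\sigma\in Z(B).
\end{equation}
If $x\in I\overline U$ as well, we may also apply \eqref{last} with the first two variables interchanged. Together with \eqref{equi} this gives
\[T(u,x,y)=T(u,\sigma x,\sigma y)=T(\sigma u,\sigma x,\sigma^2y)=T(u,x,\sigma^2y).\]
Every element of $Z$ is a square in $Z(B)$, so $T(I\overline U,I\overline U,I^2\overline U)=0$. The image of $U_2$ in $\overline U$ is $I^2\overline U$, hence $U_2$ has class at most $2$.

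Finally, take $x,w\in U_2$ and $\sigma,\sigma'\in Z$. Then $[u^{-1},v_x^{-1}]$ is central in $U_2$. By lemma \ref{point} and \eqref{coset} it fixes a coset $gB$ with $g\in U_2$, so it lies in $B$. These commutators generate $[U_3,U_3]$.
\end{proof}

\section{Bounding the Derived Length}\label{proof}

We can now descend through an abelian normal subgroup at a cost which depends only on $c$. Let
\[m=12(c+1)(c+2).\]

\begin{proposition}\label{layer}
Let $V$ be an abelian normal subgroup of $\Gamma$. If $[D_j,D_j]\le VB$, then $[D_{j+m},D_{j+m}]\le B$.
\end{proposition}

\begin{proof}
Apply proposition \ref{action} to the group $\Delta=D_jVB$ and its normal subgroup $M=D_jV$. As $D_{j+1}\le[\Delta,Z]$, we obtain normal subgroups
\[V=Y_0\ge Y_1\ge\cdots\ge Y_n=1,\qquad n=m/4,\]
of $\Delta$ such that $D_{j+1}$ centralizes each factor. We show by induction that $[D_{j+4i},D_{j+4i}]\le Y_iB$. The case $i=0$ is our hypothesis, and the case $i=n$ is the conclusion.

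Suppose this holds for some $i<n$, and let $k=j+4i$. By lemma \ref{two} we have $\gamma_3(D_{k+1})\le Y_i$. So proposition \ref{central} applies to the group $D_{k+1}Y_iB/Y_{i+1}$, with
\[U=D_{k+1}Y_i/Y_{i+1},\qquad C=Y_i/Y_{i+1}.\]
As $U_3$ contains the image of $D_{k+4}$, we get $[D_{k+4},D_{k+4}]\le Y_{i+1}B$.
\end{proof}

\begin{theorem}\label{closure}
If $W$ is solvable, then $\dl(W)\le20+8\log_2(c+1)$.
\end{theorem}

\begin{proof}
Let $d=\dl(W)$; we may assume $d\ge1$. We have $[D_1,D_1]\le W$. Applying proposition \ref{layer} once for each factor of the derived series of $W$, in the corresponding quotient of $\Gamma$, we find that $[D_{md+1},D_{md+1}]\le B$. Let $k=md+2$. By lemma \ref{two}, $D_k$ has class at most $2$. Hence the subgroup $P=D_kB$ satisfies
\[\dl(P)\le\dl(B)+2\le3+\log_2c.\]

Let $P_0$ be the core of $P$ in $\Gamma$. Since $\Gamma=BA$ and $A$ is abelian, every conjugate of $P\cap A$ is a conjugate by an element of $B$, and so lies in $P$. Thus $P\cap A\le P_0$ and $P=P_0B$. It follows that $D_{k+1}\le[P_0B,Z]\le P_0$.

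Consequently each factor of the derived series of $WP_0/P_0$ is annihilated by $I^{k+1}$. There are at most $d$ such factors, so by lemma \ref{nil} the group $WP_0/P_0$ is nilpotent of class at most
\[d\big((md+3)(c+1)+1\big)\le13d^2(c+1)^2(c+2).\]
Since $d\le\dl(P_0)+\dl(WP_0/P_0)$, we conclude that
\[2^d\le8c\cdot26d^2(c+1)^2(c+2)\le208d^2(c+1)^4.\]
For every positive integer $d$ we have $d^2\le\frac92\cdot2^{d/2}$. Therefore $2^{d/2}\le936(c+1)^4<2^{10}(c+1)^4$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $S_0=1$. Given $S_i$, write $B_i=BS_i/S_i$, and let $S_{i+1}/S_i$ be the normal closure in $\Gamma/S_i$ of $\{z^2:z\in Z(B_i)\}$. Let $S=S_c$. By theorem \ref{closure},
\[\dl(S)\le c\big(20+8\log_2(c+1)\big)\le f(c)-1.\]

Define powers of $2$ by $q_0=1$ and $q_{i+1}=2q_i^c$. We claim that the exponent of $\gamma_{c+1-i}(B_i)$ divides $q_i$ for $0\le i\le c$. This is clear for $i=0$; suppose it holds for some $i<c$. If $y\in B_i$ is central modulo $\gamma_k(B_i)$, where $k\ge c+1-i$, then for all $b\in B_i$ we have
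\[[y^{q_i},b]\equiv[y,b]^{q_i}=1\pmod{\gamma_{k+1}(B_i)},\]
so $y^{q_i}$ is central modulo $\gamma_{k+1}(B_i)$. Starting from any $x\in\gamma_{c-i}(B_i)$ and repeating this, we find that $x^{q_i^c}\in Z(B_i)$. Hence $x^{q_{i+1}}$ has trivial image in $B_{i+1}$, which proves the claim. Taking $i=c$, the exponent of $BS/S$ divides $q_c$.

A nontrivial nilpotent group whose exponent is a power of $2$ has a subgroup of index $2$. So if $B$ has no such subgroup, then $B\le S$, the quotient $\Gamma/S$ is abelian, and $\dl(\Gamma)\le f(c)$.
\end{proof}

\begin{remark}
We used the assumption that $Z$ consists of squares exactly twice, once after \eqref{twist} and once after \eqref{last}. Example \ref{exact} shows that theorem \ref{closure} fails for $Z=Z(B)$, since for $c=2$ the quotient $\Gamma/W$ is then metabelian.
\end{remark}

\begin{remark}
Suppose $B$ has no subgroup of index $2$, but $\Gamma$ is not assumed to be solvable. Applying theorem \ref{main} to the solvable quotients of $\Gamma$ shows that its derived series becomes constant after at most $f(c)$ steps. In particular the bound holds whenever $\Gamma$ is residually solvable.
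\end{remark}

\section{Lie Algebras}

It is an old problem to decide when a Lie algebra which is the sum of two nilpotent subalgebras is solvable: see the survey \cite{Zusmanovich}. Petravchuk \cite{Petravchuk} treated finite-dimensional algebras with one abelian summand. He proved solvability in characteristic different from $2$ and gave a counterexample in characteristic $2$. The groups in \cite{LNG} are built from such a counterexample. We borrow that construction and use it in the other direction, which lets us drop the condition on the dimension and bound the derived length.

\begin{corollary}
Let $\mathfrak g=\mathfrak a+\mathfrak b$ be a Lie algebra over a field $F$ of characteristic different from $2$, where $\mathfrak a$ is an abelian subalgebra and $\mathfrak b$ is a nilpotent subalgebra of class at most $c$. Then $\mathfrak g$ is solvable of derived length at most $f(c)$.
\end{corollary}

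\begin{proof}
Let $d$ be the integer part of $f(c)$, let $n=2^d$, and let $\Lambda=F[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. We work with units of $\Lambda\otimes U(\mathfrak g)$, where $U(\mathfrak g)$ is the universal enveloping algebra. For a subalgebra $\mathfrak h$, let $\Gamma(\mathfrak h)$ be the group generated by all $1+\mu h$, where $h\in\mathfrak h$ and $\mu\in\Lambda$ is a monomial of positive degree. For such monomials $\mu,\nu$ we have $\mu^2=\nu^2=0$, hence
\begin{equation}\label{lie}
(1+\mu g)(1+\mu h)=1+\mu(g+h),\qquad[1+\mu g,1+\nu h]=1+\mu\nu[g,h].
\end{equation}
So $A=\Gamma(\mathfrak a)$ is abelian and $B=\Gamma(\mathfrak b)$ is nilpotent of class at most $c$. As $2$ is invertible in $F$, the group $B$ is generated by squares and has no subgroup of index $2$.

Let $\Gamma=\Gamma(\mathfrak g)$, and let $\Gamma_k$ be generated by those $1+\mu g$ with $\deg\mu\ge k$. By \eqref{lie}, $\Gamma=\Gamma_1\ge\cdots\ge\Gamma_{n+1}=1$ is a central series, and $\Gamma_k/\Gamma_{k+1}$ is generated by the images of $A\cap\Gamma_k$ and $B\cap\Gamma_k$. Induction gives $\Gamma=AB\Gamma_k$ for all $k$, so $\Gamma=AB$. As $\Gamma$ is nilpotent, theorem \ref{main} shows that $\dl(\Gamma)\le d$.

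Let $\delta$ be the commutator in $n$ variables which defines the $d$-th term of the derived series. By \eqref{lie}, for $g_1,\dots,g_n\in\mathfrak g$ we have
\[1=\delta(1+x_1g_1,\dots,1+x_ng_n)=1+x_1\cdots x_n\,\delta(g_1,\dots,g_n).\]
Since $\mathfrak g$ embeds in $U(\mathfrak g)$, it follows that $\delta(g_1,\dots,g_n)=0$.
\end{proof}

\end{document}
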